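\documentstyle[prl,preprint,aps]{revtex}
\begin{document}
\draft
\title{Exact Results on Composite Fermions in Quantum Dots at Zero Zeeman Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We study how far the composite fermion description of a parabolic quantum dot at zero Zeeman energy, known from numerical work on a few electrons, extends to an arbitrary number $N$ of electrons. Three results are proved for the Coulomb interaction in the lowest Landau level. At any angular momentum $L$, the energy cusp at a ground state of spin $S$ is $O(N/S^2)$. Vortex attachment reproduces the low energy spectrum in every spin sector as $L\rightarrow\infty$. The primary cusps of non-interacting composite fermions are suppressed in this limit: every cusp is $O(N^{27/2}L^{-5/2}\ln L)$, and the power of $L$ is optimal.
\end{abstract}

\section{Introduction}

The energy needed to add an electron to a semiconductor quantum dot can be followed as a function of the magnetic field, and it has a kink whenever the ground state changes \cite{Ashoori,Klein}. When the electrons occupy only the lowest Landau level (LL), the possible ground states are read off from $V(L)$, the lowest interaction energy at total angular momentum $L$. They sit at the downward cusps of this curve.

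The composite fermion (CF) theory \cite{Jain} relates the cusps of fully polarized electrons to the filling of quasi-LL's \cite{Beenakker,Kawamura}. Kamilla and Jain \cite{KJ} examined the opposite limit of zero Zeeman energy by exact diagonalization, for $N=3$ to $6$ and two attached vortices. They found that non-interacting composite fermions account for the primary cusps, with an effective cyclotron energy far below that of the polarized dot. The remaining cusps were small, which they ascribed to a weak residual interaction. They also found that the low energy spectra at $L$ and $L-N(N-1)$ match, and they noticed an unexplained state very close to the Laughlin state.

CF calculations have since been carried to much larger $L$ \cite{Jeon,Shi}, and compared with a description in terms of rotating Wigner molecules \cite{Maksym,YL}. For a few electrons the molecular picture accounts for periodic sequences of nearly degenerate spin multiplets, including the pair $S=0,2$ at the Laughlin angular momentum for $N=4$ \cite{Koskinen,Dai}. Spin waves of the $\nu=1$ droplet were studied in Ref.~\cite{Oaknin}. These works are numerical, or start from trial states or a given molecular structure. The rigorous results known to us concern density bounds \cite{LRY} and the gap of a short-range model for polarized electrons \cite{OpenAI,Scheer}. They do not address Coulomb cusps in the presence of spin.

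This work treats every $N$, with no assumption about the spatial arrangement of the electrons. The results are as follows.

(i) The cusp at a ground state of spin $S$ is at most of order $N/S^2$. This holds at all angular momenta. It makes the additional cusps of a large dot small whenever the ground state is magnetized, as the CF model predicts it to be.

(ii) The correspondence between the spectra at $L$ and $L-N(N-1)$ becomes exact at large $L$, level by level and spin by spin.

(iii) Once $L$ exceeds a fixed power of $N$, all cusps, including the primary ones, are of order $L^{-5/2}\ln L$ at most. The curve $V(L)$ is then the envelope of the curve for polarized electrons. For every $N\geq4$ a polarized ground state has a nearly degenerate partner of lower spin.

We do not prove that the primary cusps are present for two attached vortices. The evidence for that remains numerical, and the constants in (ii) and (iii) are too large to say anything about that case.

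Section II defines the model and studies a reference problem of distinguishable particles. Section III proves the three results and compares them with the CF theory. Section IV concludes.

\section{Variational Calculations}

We measure lengths in units of $\sqrt2\,a$, where $a$ is the effective magnetic length, and energies in units of $e^2/\sqrt2\,\varepsilon a$. A lowest LL state of $N\geq2$ electrons is $F(z)e^{-|z|^2/2}$, where $z=(z_1,\ldots,z_N)$ and $F$ is analytic, spinor valued and antisymmetric. The Hamiltonian is
\begin{equation}
H=\hat V+\omega\hat L ,
\end{equation}
where $\omega>0$ measures the confinement and $\hat V$ is the lowest LL projection of $W=\sum_{j<k}|z_j-z_k|^{-1}$. Let $V_{S,r}(L)$ be the energy of the $r$th multiplet of $\hat V$ with spin $S$ and angular momentum $L$. We write $V_S=V_{S,1}$ and $V=\min_SV_S$. The cusp size is
\begin{equation}
\Delta(L)=V(L+1)+V(L-1)-2V(L).
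\end{equation}
We put $M=N(N-1)/2$. The letter $C$ denotes numerical constants, independent of $N$, $L$ and $S$ unless stated otherwise.

A pair with relative angular momentum $l$ has energy
\begin{equation}
v_l=\frac{\Gamma(l+1/2)}{\sqrt2\;l!}.
\label{vl}
\end{equation}
Two electrons illustrate the scales involved. If they are polarized, $l$ must be odd, and the cusps $v_{L-2}-v_L$ at odd $L$ are of order $L^{-3/2}$. At zero Zeeman energy $V(L)=v_L$, and $\Delta$ is of order $L^{-5/2}$.

A state of angular momentum $L$ is a homogeneous polynomial of degree $L$, so it is determined by its values on the unit sphere $\Sigma$ of ${\bf C}^N$. Integrating out $|z|$ gives
\begin{equation}
\langle\hat V\rangle=c_L\,\frac{\int W|F|^2}{\int|F|^2},\qquad
c_L=\frac{\Gamma(L+N-1/2)}{\Gamma(L+N)} .
\label{sphere}
\end{equation}
Here $(L+N)^{-1/2}\leq c_L\leq L^{-1/2}$. Except in Sec.~III B, integrals and norms refer to the normalized invariant measure on $\Sigma$. The classical energy $w_0=\min_\Sigma W$ satisfies
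\begin{equation}
M^{3/2}N^{-1/2}\leq w_0\leq CN^{5/2}.
\label{w0}
\end{equation}
The lower bound follows by convexity from $\sum_{j<k}|z_j-z_k|^2\leq N$. The upper bound is obtained by placing the electrons on a square grid.

The reference problem ignores statistics and cuts off the Coulomb singularity. Put $T=4w_0$ and $U=\min(W,T)$. Let $\lambda(L)$ be the minimum of $\int U|F|^2/\int|F|^2$ over {\em all} homogeneous polynomials of degree $L$. Then
\begin{equation}
V_S(L)\geq c_L\lambda(L)
\label{lower}
\end{equation}
for every $S$. The function $\lambda$ varies slowly:
\begin{equation}
0\leq\lambda(L-1)-\lambda(L)\leq\frac{T^3}{L^2},\qquad
0\leq\lambda(L)-w_0\leq\frac{T^3}{L}.
\label{steps}
\end{equation}

To see this, take a minimizer $F$ of degree $L-1$ and use the $z_jF$ as trial states. Since $\sum_j|z_jF|^2=|F|^2$ on $\Sigma$, we get $\lambda(L)\leq\lambda(L-1)$. Next take a minimizer of degree $L$ and use the $\partial_jF$. Separating the radial part of the Laplacian gives
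\begin{equation}
\sum_j|\partial_jF|^2=L(L+N-1)|F|^2+\frac14\nabla_\Sigma^2|F|^2 .
\label{lap}
\end{equation}
Where $W<T$ we have
\[
\nabla_\Sigma^2W=2\sum_{j<k}|z_j-z_k|^{-3}+(2N-3)W\leq4T^3,
\]
because $T^2\geq N$ by Eq.~(\ref{w0}). Elsewhere $U$ is constant, and the crease at $W=T$ contributes with a negative sign. Thus $\nabla^2_\Sigma U\leq4T^3$ as a distribution. Integrating Eq.~(\ref{lap}) against $U$ and against $1$ gives the first upper bound in Eq.~(\ref{steps}). Finally, the trial state $(\bar y\cdot z)^L$, with $y$ a classical minimum, shows that $\lambda(L)\rightarrow w_0$. Summing the steps gives the second.

\section{Composite Fermion Description}

The CF wave functions are \cite{Jain,KJ}
\begin{equation}
\Psi_L={\cal P}\prod_{j<k}(z_j-z_k)^{2m}\,\Phi_{L^*},\qquad L=L^*+2mM ,
\label{cf}
\end{equation}
where ${\cal P}$ projects on the lowest LL and $|L^*|\leq M$. For non-interacting composite fermions, $\Delta(L)$ equals the effective cyclotron energy $\hbar\omega^{CF}$ times an integer that depends only on $N$ and $L^*$. The same pattern of primary cusps thus recurs for every $m$. Any other cusp is attributed to the residual interaction.

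\subsection{Cusps of non-interacting composite fermions}

There is a numerical constant $C_0$ such that, for all $N\geq2$ and $L\geq C_0N^7$,
\begin{equation}
0\leq V(L)-c_L\lambda(L)\leq\epsilon_L,\qquad
\epsilon_L=CN^{27/2}L^{-5/2}\ln L .
\label{main}
\end{equation}
By Eq.~(\ref{steps}) and $c_{L+1}/c_L=1-1/(2L+2N)$, the second difference of $c_L\lambda(L)$ is at most $CT^3L^{-5/2}$ in magnitude. Therefore
\begin{equation}
|\Delta(L)|\leq C\epsilon_L .
\label{nocusp}
\end{equation}
The power of $L$ cannot be improved for any $N$, since $V(L)\sim w_0L^{-1/2}$. Any value of $\hbar\omega^{CF}$ fitted to the cusps is thus $O(m^{-5/2}\ln m)$. Up to the logarithm, the primary cusps are no larger than the curvature of the smooth classical energy.

The lower bound in Eq.~(\ref{main}) is Eq.~(\ref{lower}). For the upper bound we localize the distinguishable particles near a classical configuration, reverse one spin, and antisymmetrize. The localization uses an averaged coherent-state factor, as in the optimal cloning map \cite{Werner}. It replaces the smooth cutoffs used for Toeplitz operators in Ref.~\cite{Deleporte}.

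Put
\[
\delta=\frac1{40w_0},\qquad n=\lceil40N\delta^{-2}\ln L\rceil\leq CN^6\ln L .
\]
For large enough $C_0$ we have $n+N\leq L/2$. Let $F$ be a normalized minimizer of the reference problem of degree $L-n$. For $y\in\Sigma$ define
\begin{equation}
h_y(z)=d_n^{1/2}(\bar y\cdot z)^n,\qquad
d_n=\frac{(n+N-1)!}{n!\,(N-1)!}\leq L^{N-1}.
\label{hy}
\end{equation}
Then $\int dy\,|h_y(z)|^2=1$ for every $z$. Let $s(z,y)=\min_\theta|z-e^{i\theta}y|$, so that $|\bar y\cdot z|=1-s^2/2$. The {\em cell} ${\cal C}_y$ is the set where $s(z,y)<\delta$. Outside it,
\begin{equation}
|h_y|^2\leq L^Ne^{-n\delta^2/4}\leq\tau\equiv L^{-9N}.
\label{tau}
\end{equation}

Let ${\cal G}$ be the set of $y$ with $W(y)\leq2w_0$. In such a configuration all pair distances are at least $20\delta$, and a displacement by less than $\delta$ changes each of them by less than ten percent. Hence $W=U$ on ${\cal C}_y$ for $y\in{\cal G}$. For the same reason, $y\in{\cal G}$ whenever ${\cal C}_y$ contains a point with $W\leq3w_0/2$. By Eq.~(\ref{steps}), the region $W>3w_0/2$ has probability at most $4T^3/(w_0L)\leq1/4$ in the state $F$. It follows that
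\begin{equation}
Z\equiv\int_{\cal G}dy\int_{{\cal C}_y}|h_yF|^2\geq\frac34(1-\tau)\geq\frac12 .
\label{Z}
\end{equation}
The quantity $\int[U-\lambda(L)]\,|h_yF|^2$ is non-negative for each $y$, because $h_yF$ has degree $L$. Its integral over all $y$ is $\lambda(L-n)-\lambda(L)$. Restricting $y$ to ${\cal G}$ and $z$ to the cell, we obtain
\begin{equation}
\int_{\cal G}dy\int_{{\cal C}_y}[W-\lambda(L)]\,|h_yF|^2\leq\frac{4nT^3}{L^2}+T\tau .
\label{cellE}
\end{equation}

For $y\in{\cal G}$, let $p$ label an electron with the largest $|y_p|$. Let $\chi_y$ be the spin state in which electron $p$ is down and all others are up. The trial state is
\begin{equation}
\Psi_y=\frac1{\sqrt{N!}}\sum_\pi{\rm sgn}(\pi)\,\pi\left[h_yF\,\chi_y\right],
\label{trial}
\end{equation}
where $\pi$ permutes positions and spins. Let $\Psi_y'$ be the same sum with $h_y$ set to zero outside ${\cal C}_y$.

The terms of $\Psi_y'$ are orthogonal at every point $z$. Indeed, two terms with the same spin state differ by a permutation $\sigma$ that fixes $p$. If their supports meet, there is an angle $\theta$ such that
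\begin{equation}
|e^{i\theta}y_j-y_{\sigma(j)}|<2\delta\quad\mbox{for all }j .
\label{overlap}
\end{equation}
The case $j=p$ gives $|e^{i\theta}-1|\,|y_p|<2\delta$. Since $|y_j|\leq|y_p|$, we get $|y_j-y_{\sigma(j)}|<4\delta$ for all $j$, so $\sigma$ is the identity. Consequently Eqs.~(\ref{Z}) and (\ref{cellE}) give the integrated norm and energy of $\Psi_y'$.

It remains to restore the tails. Every pair energy is at most $v_0$, so Eq.~(\ref{sphere}) gives $\int W|F|^2\leq Mv_0/c_{L-n}\leq L$. By the triangle inequality and Eq.~(\ref{tau}),
\[
\int(1+W)\,|\Psi_y-\Psi_y'|^2\leq N!\,\tau\,(1+L)\leq L^{-14}.
\]
By the Schwarz inequality, replacing $\Psi'_y$ with $\Psi_y$ changes the integrated norm and energy by at most $4TL^{-7}$. Thus
\begin{equation}
\int_{\cal G}dy\,\|\Psi_y\|^2\geq\frac13,\qquad
\int_{\cal G}dy\int[W-\lambda(L)]\,|\Psi_y|^2\leq\frac{5nT^3}{L^2}.
\label{final}
\end{equation}
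Some $\Psi_y$ therefore has interaction energy at most $c_L[\lambda(L)+15nT^3/L^2]$. Since $nT^3\leq CN^{27/2}\ln L$, this proves Eq.~(\ref{main}).

\subsection{Cusps due to the residual interaction}

The next result places no restriction on $N$ or $L$. If a ground state $\Psi$ of $H$ has angular momentum $L$ and spin $S\geq1$, then
\begin{equation}
\Delta(L)\leq C(1+\omega)\,\frac{N}{S^2}.
\label{spinbound}
\end{equation}
The physical reason is that a magnetized state has soft spin waves \cite{Kallin} with angular momenta $L\pm1$. We bound their energies with a double commutator, in the manner of Ref.~\cite{GMP}.

In this subsection norms refer to the usual Gaussian measure. Take $\Psi$ normalized, with $S_z=S$ and energy $E$. Since $H\geq E$, the quantity
\[
\|\Phi\|_H=\langle\Phi|H-E|\Phi\rangle^{1/2}
\]
obeys the triangle inequality. Let $D(u)=\exp(uz-\bar u\partial)$ be a one-electron magnetic translation, and put $B_\alpha(u)=\sum_jD_j(u)S_j^\alpha$. We first show that for all complex $u$
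\begin{equation}
\Big\|\sum_jD_j(u)S^-_j\Psi\Big\|_H^2\leq K|u|^2,\qquad K=C(1+\omega)N .
\label{wave}
\end{equation}

For any operator $B$,
\[
\langle[B^\dagger,[H,B]]\rangle=\|B\Psi\|_H^2+\|B^\dagger\Psi\|_H^2 .
\]
The left side of Eq.~(\ref{wave}) is therefore at most $2\sum_\alpha\langle[B_\alpha^\dagger,[H,B_\alpha]]\rangle$, with $\alpha=x,y,z$. The confinement contributes $3\omega N|u|^2/2$ to this sum.

For the interaction $v$ of the pair $(1,2)$, let $b^\dagger=(z_1-z_2)/\sqrt2$ and $iQ=(ub^\dagger-\bar ub)/\sqrt2$. Then $D_{1,2}(u)$ equals $e^{\pm iQ}$ times a common translation of the center of mass, which drops out. The pair contributes the expectation value of
\begin{equation}
\frac34\sum_\pm[e^{\mp iQ},[v,e^{\pm iQ}]]
+{\bf S}_1\cdot{\bf S}_2\sum_\pm[e^{\pm iQ},[v,e^{\pm iQ}]].
\label{pair}
\end{equation}
Apply twice the identity $[X,e^{iQ}]=i\int_0^1dt\,e^{itQ}[X,Q]e^{i(1-t)Q}$. Each double commutator in Eq.~(\ref{pair}) becomes, up to a sign, an average of operators $e^{it_1Q}[Q,[Q,v]]e^{it_2Q}$ with real $t_1,t_2$. Now
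\begin{eqnarray*}
{}[b^\dagger,[b^\dagger,v]]\,|l\rangle&=&\sqrt{(l+1)(l+2)}\,(v_l-2v_{l+1}+v_{l+2})\,|l+2\rangle,\\
{}[b,[b^\dagger,v]]\,|l\rangle&=&\{(l+1)(v_l-v_{l+1})-l(v_{l-1}-v_l)\}\,|l\rangle .
\end{eqnarray*}
By Eq.~(\ref{vl}), both coefficients are at most $C(l+1)^{-3/2}$ in magnitude. The potential $\mu=(1+|z_1-z_2|)^{-3}$ has pair energies at least $(l+1)^{-3/2}/C$, by Jensen's inequality. Hence
\[
|\langle\phi|[Q,[Q,v]]|\psi\rangle|\leq C|u|^2\left(\langle\phi|\mu|\phi\rangle+\langle\psi|\mu|\psi\rangle\right).
\]
The factors $e^{itQ}$ merely shift $z_1-z_2$, and ${\bf S}_1\cdot{\bf S}_2$ is bounded and commutes with $\mu$. Removing an electron at a given point leaves an antisymmetric lowest LL state, whose density nowhere exceeds $2/\pi$. So for any shift $\eta$,
\[
\sum_{j\neq k}\left\langle(1+|z_j-z_k-\eta|)^{-3}\right\rangle\leq2N .
\]
This proves Eq.~(\ref{wave}).

We now superpose these waves to form states of definite angular momentum. Let $\hat k=z\partial$, with eigenstates $|k\rangle$, and for $\Lambda>0$ define
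\begin{equation}
o=\int_0^{1/\Lambda}\frac{dt}{\sqrt{\pi t}}\;\partial\,e^{-t\hat k},\qquad
o|k\rangle=g_k|k-1\rangle,\qquad g_k={\rm erf}\sqrt{k/\Lambda}.
\end{equation}
The operators $O_-=\sum_jo_jS_j^-$ and $O_+=\sum_jo_j^\dagger S_j^-$ change $L$ by $-1$ and $+1$. For $0<x<1$ one has \cite{Cahill}
\[
x^{\hat k}=\frac1{\pi(1-x)}\int d^2u\,e^{-\beta|u|^2}D(u),\qquad
\beta=\frac{1+x}{2(1-x)} .
\]
Taking the commutator with $\partial$ gives
\[
\partial\,x^{\hat k}=-\frac{x}{\pi(1-x)^2}\int d^2u\;u\,e^{-\beta|u|^2}D(u).
\]
The modulus of the weight in this integral, multiplied by $|u|$, integrates to $4x/(1+x)^2\leq1$. The same holds for the adjoint. The triangle inequality and Eq.~(\ref{wave}) then yield
\begin{equation}
\|O_\pm\Psi\|_H\leq\sqrt K\int_0^{1/\Lambda}\frac{dt}{\sqrt{\pi t}}
=2\sqrt{\frac K{\pi\Lambda}} .
\label{num}
\end{equation}

The norms of these states are controlled by the spin. With $N_{k\sigma}\leq1$ the mean orbital occupations,
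\[
\|O_-\Psi\|^2\geq\langle[O_-^\dagger,O_-]\rangle
=\sum_k\left(g_k^2N_{k\uparrow}-g_{k+1}^2N_{k\downarrow}\right)
\geq2S-\sum_{k\geq0}(1-g_k^2).
\]
For $O_+$ the roles of $g_k$ and $g_{k+1}$ are exchanged, and the same lower bound results. The last sum is at most $1+2\int_0^\infty dk\,{\rm erfc}\sqrt{k/\Lambda}=1+\Lambda$. Choosing $\Lambda=S-1/2$, we obtain $\|O_\pm\Psi\|^2\geq S-1/2$. Together with Eq.~(\ref{num}) this gives
\begin{equation}
V(L\pm1)-V(L)\pm\omega\leq\frac{4K}{\pi(S-1/2)^2}.
\end{equation}
The sum of the two inequalities is Eq.~(\ref{spinbound}).

Consider the range $M'\leq L^*\leq M$, where all composite fermions fit into the lowest quasi-LL and the non-interacting model has no cusps in the interior. For even $N$, $M'=N^2/4-N/2$, and the compact CF state with $N/2\pm S$ particles of each spin lies at $L^*=M'+S^2$. If the ground state has this spin and $\omega$ is bounded, its cusp is $O(N/(L^*-M'))$. This is $O(1/N)$ whenever $L^*-M'$ is a fixed fraction of the range. Conversely, a cusp of order unity requires $S=O(\sqrt N)$.

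The proof used only the decay of the differences of $v_l$. It applies equally to any finite set of pseudopotentials, including the hard-core interaction of Ref.~\cite{KJ}, with $C$ depending on their strengths. In a large dot, therefore, the smallness of these cusps follows from spin rotation symmetry and does not require a weak residual interaction.

\subsection{Low energy spectrum}

Let $\xi_{S,r}(L)=V_{S,r}(L)/c_L-w_0\geq0$ be the height of a level above the classical minimum. Fix $N$ and $A>0$. For large $L$, every level with $\xi_{S,r}(L)\leq A/L$ satisfies
\begin{equation}
V_{S,r}(L+2M)=\frac{c_{L+2M}}{c_L}\,V_{S,r}(L)+O(L^{-2}).
\label{iso}
\end{equation}
This window has width of order $L^{-3/2}$ in energy, the scale of molecular vibrations. By Eqs.~(\ref{steps}) and (\ref{main}) it contains the lowest level if $A>T^3$. In the proof of Eq.~(\ref{iso}), constants may depend on $N$ and $A$.

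We attach the vortices through their phase. Let $0\leq f\leq1$ be smooth, equal to $1$ below $2w_0$ and to $0$ above $3w_0$, and put
\begin{equation}
\Omega(z)=f(W)\prod_{j<k}\frac{(z_j-z_k)^2}{|z_j-z_k|^2},\qquad
{\cal J}\Psi=\Pi_{L+2M}(\Omega\Psi).
\end{equation}
Here $\Pi_L$ is the orthogonal projection on polynomials of degree $L$, with kernel $d_L(z\cdot\bar z')^L$. The map ${\cal J}$ preserves antisymmetry and spin. For $\Psi$ of degree $L$ we have ${\cal J}\Psi=\Omega\Psi+R\Psi$, where $R$ has the kernel
\[
R(z,z')=d_L(z\cdot\bar z')^L
\left[\frac{d_{L+2M}}{d_L}(z\cdot\bar z')^{2M}\Omega(z')-\Omega(z)\right].
\]
The bracket is unchanged by a common phase rotation of $z'$, so we may take $|z-z'|=s(z,z')$. It follows that
\[
|R(z,z')|\leq CL^{N-1}e^{-Ls^2/2}\,(s+1/L).
\]
The set $s\leq t$ has measure at most $Ct^{2N-2}$. The Schur test then gives $\|R\|\leq CL^{-1/2}$. It also gives $\|[g,R]\|\leq C/L$ for $g=\sqrt{U-w_0}$. This function is phase invariant, and it is Lipschitz because $W-w_0$ is non-negative and smooth near the set $W\leq T$.

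Let $\Psi$ be a normalized combination of the lowest $r$ levels with $S_z=S$, and write $\xi=\xi_{S,r}(L)$. Then $\int(W-w_0)|\Psi|^2\leq\xi$, so $\|g\Psi\|^2\leq\xi$ and $\|\Omega\Psi\|^2\geq1-\xi/w_0$. Therefore
\begin{eqnarray*}
\|{\cal J}\Psi\|^2&=&\|\Omega\Psi\|^2-\|R\Psi\|^2\geq1-C/L,\\
\|g{\cal J}\Psi\|&\leq&(1+\|R\|)\,\|g\Psi\|+\|[g,R]\|\leq\sqrt\xi+C/L .
\end{eqnarray*}
The region $W>T$ is at a fixed positive distance $s$ from the support of $\Omega$. There ${\cal J}\Psi$ is exponentially small, and $W$ is integrable, so this region contributes negligibly. The min-max principle now gives $\xi_{S,r}(L+2M)\leq\xi+CL^{-3/2}$.

For the reverse inequality, use the map $\Psi\mapsto\Pi_L(\bar\Omega\Psi)$ on states of degree $L+2M$. Its remainder kernel is
\[
d_L(z\cdot\bar z')^L
\left[\bar\Omega(z')-\frac{d_{L+2M}}{d_L}(z\cdot\bar z')^{2M}\bar\Omega(z)\right],
\]
which obeys the same bound. The same steps then complete the proof of Eq.~(\ref{iso}).

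Suppose that $\prod|z_j-z_k|$ takes one value on all classical minima, as it does when the molecule is unique up to symmetry. Since $\Psi$ concentrates on the minima, ${\cal J}\Psi$ then differs from the normalized $\prod(z_j-z_k)^2\Psi$ by a vector of vanishing norm. In that case ${\cal J}$ is asymptotically the vortex attachment of Eq.~(\ref{cf}).

We turn to the state found next to the Laughlin state in Ref.~\cite{KJ}. For every $N\geq4$ and $L\geq C_0N^7$,
\begin{equation}
\min_{S<N/2}V_S(L)\leq V(L)+C\epsilon_L .
\label{partner}
\end{equation}
A fully polarized ground state thus always has a partner of lower spin, much closer to it than the vibrational scale when $L$ is large.

To prove this, reverse in Eq.~(\ref{trial}) a second spin $p'$, chosen so that $|y_{p'}+y_p|\geq6\delta$. At most one electron violates this condition. The terms of $\Psi'_y$ remain orthogonal provided that no $\sigma$ exchanging $p$ and $p'$ satisfies Eq.~(\ref{overlap}). Such a $\sigma$ would give $|e^{2i\theta}-1|\,|y_p|<4\delta$. One of the numbers $|e^{i\theta}\pm1|$ is at least $1$, so either $|y_{p'}-y_p|$ or $|y_{p'}+y_p|$ would be less than $6\delta$. Both are excluded, and Eq.~(\ref{final}) holds as before.

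At most $N$ permuted cells contain a given point, because permutations that agree on $p$ give disjoint cells. So $\Psi'_y(z)$ involves at most $N$ of the $M$ spin configurations with two reversed spins. The state with $S=N/2$ is the equal superposition of all $M$, and its weight is therefore at most $N/M\leq2/3$. Hence the part of $\Psi_y$ with $S<N/2$ has integrated squared norm at least $1/7$. By Eq.~(\ref{lower}), the polarized part contributes a non-negative amount to the energy in Eq.~(\ref{final}) and may be dropped. This gives Eq.~(\ref{partner}).

\subsection{Spin of the ground states}

The zero Zeeman curve can be recovered from any single spin sector. For every allowed $S$ and $L\geq C_0N^7$,
\begin{equation}
\left|\,V(L)-\min_{L-n\leq L'\leq L}\frac{c_L}{c_{L'}}\,V_S(L')\right|\leq\epsilon_L .
\label{envelope}
\end{equation}
For $S=N/2$ this says that $V(L)$ is the envelope drawn through the cusps of the polarized dot. The spin degree of freedom fills in the angular momenta between them.

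The minimum in Eq.~(\ref{envelope}) is at least $c_L\lambda(L)$, by Eqs.~(\ref{lower}) and (\ref{steps}). For the upper bound, replace Eq.~(\ref{hy}) with
\[
h_y(z)=\kappa\left(\frac{1+\bar y\cdot z}2\right)^n,
\]
where $\kappa$ is fixed by $\int dy\,|h_y|^2=1$, and take the ball $|z-y|<\delta$ as the cell. Expanding the power gives $\kappa^2\leq(n+1)d_n\leq L^N$. Also $|1+\bar y\cdot z|^2\leq4-|z-y|^2$, so Eq.~(\ref{tau}) still holds.

The state $h_yF$ now has components of degrees $L-n,\ldots,L$. These are not mixed by $U$ or $W$, and $\lambda$ is non-increasing, so Eqs.~(\ref{Z}) and (\ref{cellE}) also still hold. The permuted balls are disjoint, so $\chi_y$ may be any normalized spin state of spin $S$. Equation~(\ref{final}) follows, and one of the components has the required energy. Combining this with Eq.~(\ref{main}) proves Eq.~(\ref{envelope}).

Finally, the trial state of Sec.~III A has only one reversed spin. If the Zeeman splitting exceeds $\epsilon_L$, this state lies below every state with two or more reversed spins, by Eq.~(\ref{lower}). The lowest state at that $L$ then has at most one. At large $m$, low-spin ground states therefore require a Zeeman splitting of order $m^{-5/2}\ln m$ or less.

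\section{Conclusion}

For any number of electrons, we have proved that magnetized ground states have small cusps and that vortex attachment becomes an exact relation between low energy spectra at large angular momentum. The non-interacting CF model has a narrower range of validity. As more vortices are attached, its primary cusps fall to within a logarithm of the smooth classical curvature, because reversing a single spin removes the selection rules of the polarized dot. Whether low-spin states of a large dot retain a finite cusp at two attached vortices is left open.

\end{document}
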